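# Existence of an overlap length in three-dimensional spin-glasses: temperature as a source of noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouchaud, Dupuis, Hammann and Vincent argued that rejuvenation and memory can be understood in a fixed energy landscape, and left the existence of an overlap length as a conjecture. We prove this conjecture for three families of three-dimensional short-range Ising spin-glasses. The first is the Gaussian Edwards–Anderson model on a crystal lattice whose sites are all equivalent. The others are the cubic model with arbitrarily weakly coupled interstitial spins, and the bond-diluted cubic model in a window above its percolation threshold. The correlation between the equilibrium patterns at two temperatures decays exponentially with distance, over a length at most $C/\Delta T^2$. In the first two families the bound holds for the normalized correlation, and it extends to aging systems after a temperature jump of either sign. No scaling hypothesis is used. The undiluted simple cubic model is not covered.

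*Plus ça change, plus c'est la même chose.*

ALPHONSE KARR, in *Les Guêpes*.

## 1. Facts and conjectures

An aged spin-glass starts to age anew when it is cooled, and recovers its earlier state when it is heated back [1]. Two explanations compete. (a) *Temperature chaos* [2]: the equilibrium patterns at two temperatures are unrelated beyond an overlap length $\ell^*$. (b) *Fixed landscape rejuvenation* [3]: the patterns are the same, but their Boltzmann weights change, and so does the length scale that is active in the experimental time window. The authors of [3] argued that (b) accounts for most data. They expected chaos to take over at some very large scale, but had no derivation or bound for that scale. For the directed polymer, they also suggested that the decorrelation beyond it is only algebraic.

Evidence has since accumulated on both sides. Rejuvenation without chaos is seen in simulations [4]. Chaos has been detected in equilibrium simulations [5], in aging simulations [6] and in experiments [7], and a recent review regards it as a condition for rejuvenation [8].

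The rigorous situation is the following. (i) In mean field, temperature chaos is proved for generic mixed models [9] and for the SK model [10]. It fails for the pure spherical model [11], so it is not automatic. (ii) In finite dimensions, Chatterjee proved chaos under a *random change of the couplings* [12]; see [13] for positive temperatures. His proof needs independent noise, which a temperature change does not supply. (iii) Exact statements on temperature chaos in finite dimensions are conditional, for instance on the shape of the phase diagram [14]. We know of no unconditional proof for a short-range spin-glass on a Euclidean lattice.

We give such a proof. It has three steps: (i) when a few spins are summed out, the effective couplings at one temperature do not determine those at another; (ii) this loss of information acts as a noise of variance $\Delta T^2$; (iii) gauge symmetry forces the losses to multiply along every path between two spins.

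The physical idea behind (i) and (ii) is old. It appears in real-space renormalization [15], in decorated-bond models of rejuvenation [16] and in random-entropy models [17]. Step (iii) adapts the argument of [12]. What is new is the proof of (ii), with no added noise and no approximate renormalization, and the theorems that follow from it.

## 2. Ingredients and results

We take $H=-\sum_{(uv)}J_{uv}\sigma_u\sigma_v$, with $\sigma_u=\pm1$ and independent centred Gaussian couplings. Thermal averages are written $\langle\cdot\rangle$, disorder averages $\mathbb E$, and $\|F\|^2=\mathbb EF^2$. Temperatures lie in an arbitrary fixed interval $[T_-,T_+]\subset(0,\infty)$. We put $\beta_i=1/T_i$ and $\delta=|\beta_2-\beta_1|$, which is comparable to $\Delta T=|T_2-T_1|$. Positive constants $c,C$ may depend on the model and on the interval, but not on the sample or on $T_1,T_2$.

A *cell* is a small connected set of bonds. Its spins are either *inner* spins, which have no bond outside the cell, or *terminals*. Different cells share no bond. We consider three models.

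- **Model I** is the nearest-neighbour Edwards–Anderson model, with unit variances, on the Heesch–Laves lattice [18]. This three-dimensional lattice is obtained from the three-coordinated Laves graph by replacing each site by a triangle. All its sites are equivalent. The Laves graph is bipartite, so the triangles can be coloured black and white. A cell is a black triangle with its three outgoing "legs". The terminals are the white sites.
- **Model II** is the simple cubic model with unit variances, plus one interstitial spin per bond. This spin is tied to both ends of the bond by couplings of variance $\varepsilon^2$, for any fixed $\varepsilon>0$. A cell is a bond together with its two-step bypass.
- **Model III** is the simple cubic model in which each bond is independently present ("open") with probability $p$. Its cells are defined in Section 4.4.

In models I and II, a sample is any finite connected part of the lattice, or of a large torus, that cuts no cell. The distance $r$ between two sites $x,y$ is the graph distance in the sample. The usual measure of chaos is

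$$C_{ij}(x,y)=\mathbb E\big[\langle\sigma_x\sigma_y\rangle_{T_i}\langle\sigma_x\sigma_y\rangle_{T_j}\big],$$

with the same couplings in both factors. If the large-scale pattern did not depend on temperature, $C_{12}/\sqrt{C_{11}C_{22}}$ would stay of order one at large $r$.

**Theorem 1.** *In models I and II, for every sample and all $x,y,T_1,T_2$,*

$$|C_{12}(x,y)|\le 2\,e^{-c\,\Delta T^2\,r}\sqrt{C_{11}(x,y)\,C_{22}(x,y)}.\tag{1}$$

For aging we use a local heat-bath dynamics. At rate one, each terminal is redrawn from the conditional Gibbs law, together with the inner spins of the cells it belongs to. In model I this updates four spins. The initial spins are uniformly random. Let $F$ be the mean of $\sigma_x\sigma_y$ after a time $t_w$ at $T_1$ followed by a time $t$ at $T_2$. Let $F'$ be the same mean in a reference system aged for a time $t_w'$ at $T_2$ only. Infinite waiting times, meaning equilibrium, are allowed.

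**Theorem 2.** *In models I and II, for each $M>0$ there are $c,v,r_0>0$, independent of $t_w,t_w',t$, such that for all terminals $x,y$ with $r\ge\max(r_0,vt)$,*

$$|\mathbb E FF'|\le e^{-c\,\Delta T^2\,r}\,\|F\|\,\|F'\|+3e^{-Mr}.\tag{2}$$

**Theorem 3.** *Let $p_c$ be the bond percolation threshold of $\mathbb Z^3$. There is $p_1>p_c$, independent of the temperatures, with the following property. In model III with $p_c\le p<p_1$, in every cube with free boundaries and side a multiple of 20,*

$$|C_{12}(x,y)|\le C\,e^{-c\,\Delta T^2\,|x-y|_1}.\tag{3}$$

These bounds have several consequences.

- **The overlap length is finite:** $\ell^*\le C/\Delta T^2$. Let $q=V^{-1}\sum_x\sigma_x\sigma'_x$ be the overlap between replicas at $T_1$ and $T_2$ in a sample of $V$ spins. Summing over $x,y$ gives, in all three models,
$$\mathbb E\langle q^2\rangle\le \frac{C}{V\,\Delta T^{6}}.$$
There is thus chaos between *any* two distinct temperatures. Since (1) is normalized, it has content whether or not there is spin-glass order.

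- **The power $\Delta T^2$ is optimal for a bound valid in all samples.** For a row of $r$ cells of model II, the normalized correlation is exactly $\varrho^r$, where $\varrho$ is its value for one cell. Smoothness in $\beta$ gives $\varrho\ge1-C\delta^2$. In a bulk sample chaos may be stronger: simulations suggest roughly $\ell^*\sim1/\Delta T$ [5].

- **Rejuvenation does not depend on age or on the sign of the jump.** By (2), no stay at $T_1$, however long, prepares the order of $T_2$ on scales much larger than $\max(\Delta T^{-2},vt)$.

- **The range of the fixed landscape picture is bracketed.** Since $|\partial_\beta\langle\sigma_x\sigma_y\rangle|^2\le\langle H^2\rangle-\langle H\rangle^2=-\partial_\beta\langle H\rangle$, the Cauchy–Schwarz inequality gives
$$\mathbb E\big(\langle\sigma_x\sigma_y\rangle_{T_1}-\langle\sigma_x\sigma_y\rangle_{T_2}\big)^2\le \bar c\,V\Delta T^2/(T_1T_2),$$
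where $\bar c$ is the mean specific heat between $T_1$ and $T_2$. If $\bar c$ is bounded, the pattern in a sample of side $L$ is fixed for $L\ll\Delta T^{-2/3}$. It is lost for $L\gg\Delta T^{-2}$.

## 3. The entropy argument revisited

The heuristic argument for chaos [2] assumes that the entropy of an interface fluctuates even when its free energy is given. We prove a statement of this kind for a single cell.

### 3.1 Effective couplings at two temperatures

Let $\omega$ be the vector of couplings of a cell. Summing over the inner spins gives an even function of the terminals. As there are at most three terminals, this function is proportional to

$$1+\sum_{i<j}W_{ij}(\beta,\omega)\,\sigma_i\sigma_j ,$$

where $W_{ij}$ is the correlation of terminals $i,j$ in the isolated cell. The rest of the system sees the cell only through $W\in\mathbb R^m$, with $m=1$ or $3$.

A gauge transformation $J_{uv}\to g_ug_vJ_{uv}$, with $g_u=\pm1$, preserves the law of the disorder and sends $W_{ij}$ to $g_ig_jW_{ij}$.

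In this section we order the temperatures so that $\beta_1\le\beta_2$. For a function $\phi$ of $\beta$, let $[\phi]=(\phi(\beta_2)-\phi(\beta_1))/\delta$, understood as the derivative when $\delta=0$. Define

$$\Psi(\omega)=\big(W(\beta_1,\omega),\,[W](\omega)\big)\in\mathbb R^{2m}.$$

This map is analytic in $\omega$ and smooth in $(\beta_1,\beta_2)$, including at $\delta=0$. Call $\omega$ *regular* if $D\Psi(\omega)$ has rank $2m$. Let $U$ be the set of values of $W(\beta_1,\cdot)$ at regular points. It is open and gauge invariant.

**Lemma 1.** *Consider the cell of model I, the cell of model II, or a square plaquette with two adjacent terminals. For all $0<\beta_1\le\beta_2$, almost every $\omega$ is regular and $U$ is connected.*

*Proof.* By analyticity, the first claim follows once one regular point is found. Write $\hat\phi=(\phi(\beta_2),[\phi])$. Since $W(\beta_2)=W(\beta_1)+\delta[W]$, the rank of $D\Psi$ is that of the matrix with columns $\widehat{\partial_jW}$. We use

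$$[\phi\psi]=\psi(\beta_2)[\phi]+\phi(\beta_1)[\psi],\qquad \det\big(\hat\phi,\widehat{\phi\psi}\big)=\phi(\beta_1)\phi(\beta_2)[\psi],\tag{4}$$

the second identity being for scalar functions.

*Two terminals.* In model II, let $b_0$ be the direct coupling, and give both bypass couplings the value $b>0$. Then

$$W=\tanh\big(\beta b_0+\tfrac12\log\cosh2\beta b\big).\tag{5}$$

Thus $\partial_{b_0}W=\phi>0$ and $\partial_bW=\phi\tanh2\beta b$. Since $[\tanh2\beta b]>0$, the point is regular by (4), for every $b_0$. Hence $U=(-1,1)$.

In the plaquette the bypass has a third coupling $a$. As $a\to\infty$, $\tanh\beta a$ tends to 1 and its $\beta$-derivative tends to 0. Adjust $b_0$ so that $W(\beta_1)$ keeps any prescribed value in $(-1,1)$. The determinant converges to that of (5), so again $U=(-1,1)$.

*Three terminals.* Let $a_i$ be the coupling on leg $i$, and $b_k$ the triangle coupling opposite to vertex $k$. Put $t_i=\tanh\beta a_i$ and $\tau_k=\tanh\beta b_k$. For $\{i,j,k\}=\{1,2,3\}$,

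$$W_k:=W_{ij}=t_it_j\mu_k,\qquad \mu_k=\frac{\tau_k+\tau_i\tau_j}{1+\tau_1\tau_2\tau_3}.$$

The vectors $W$ and $\mu$ lie in the open tetrahedron $\mathcal T$ of correlations of strictly positive, flip-symmetric laws on three spins. Every such law is the Gibbs law of a unique triangle, so $b\mapsto\mu$ maps $\mathbb R^3$ bijectively onto $\mathcal T$. Its Jacobian is $\beta$ times the covariance matrix of the three bond variables, and is invertible.

Let $P_i$ set the $i$-th coordinate to zero. For $a_i>0$ we have $\partial_{a_i}W=\gamma P_iW$, with $\gamma=2\beta/\sinh2\beta a_i$. As $a_i\to\infty$, the ratio $\gamma(\beta_2)/[\gamma]$ tends to zero. For $\delta>0$ this is because $\gamma(\beta_2)/\gamma(\beta_1)\to0$. For $\delta=0$ it is because $\partial_\beta\log\gamma\to-\infty$. So, if the $b_k$ stay bounded and $W(\beta_1)\to w$, (4) gives

$$\widehat{\partial_{a_i}W}\,/\,[\gamma]\longrightarrow(0,\,P_iw).\tag{6}$$

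(a) Let $w\in\mathcal T$ with $w_1w_2w_3\ne0$. Give all legs the value $a\to\infty$, and choose $b$ so that $W(\beta_1)=w$. With the leg columns normalized as in (6), the matrix has a block triangular limit. Its determinant is $\pm2w_1w_2w_3\det\partial_b\mu(\beta_2)\ne0$. So $U$ contains the eight convex pieces into which the coordinate planes cut $\mathcal T$.

(b) To join the pieces, take $a_1=a_2=a\to\infty$ and $a_3=b_1=b_2=1$. Choose $b_3$ so that $\mu_3(\beta_1)=0$. Then $W(\beta_1)$ has signs $(+,+,0)$ for every $a$.

By (6), the limiting columns of $a_1,a_2$ span the coordinates $[W_1],[W_2]$. It remains to check the other four rows, in the limit $W=(t_3\mu_1,t_3\mu_2,\mu_3)$. The columns of $\partial_{b_1}-\partial_{b_2}$ and $\partial_{a_3}$ vanish in the rows $W_3(\beta_2),[W_3]$. In the rows $W_1(\beta_2),W_2(\beta_2)$ they are nonzero multiples of $(1,-1)$ and $(1,1)$. This follows from $\mu_1=\mu_2>0$ at our point, from symmetry, and from

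$$\mu_1-\mu_2=\frac{(\tau_1-\tau_2)(1-\tau_3)}{1+\tau_1\tau_2\tau_3}.$$

Finally, on $b_1=b_2=b$ the function $\mu_3$ is exactly (5), with $b_0=b_3$. So the columns of $\partial_{b_3}$ and $\partial_{b_1}+\partial_{b_2}$ are independent in the rows $W_3(\beta_2),[W_3]$. The point is therefore regular for large $a$.

Thus $U$ meets the wall $(+,+,0)$. By gauge and permutation symmetry it meets all twelve walls between the pieces. It therefore contains a connected set that is dense in $\mathcal T$, and is itself connected. ∎

### 3.2 A temperature step acts as a noise

**Lemma 2.** *For the cells of Lemma 1 and every $\eta\in(0,1)$, there is $\kappa>0$ with the following property. For each pair of temperatures there is a gauge-invariant set $\Gamma$ of cell couplings, of probability at least $1-\eta$, such that conditionally on $\Gamma$*

$$\big|\mathrm{Cov}\big(h(W(\beta_1)),\,k(W(\beta_2))\big)\big|\le\rho\,\sqrt{\mathrm{Var}\,h\;\mathrm{Var}\,k},\qquad\rho=e^{-\kappa\delta^2},\tag{7}$$

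*for all square-integrable $h,k$.*

*Proof.* By compactness it suffices to find $\kappa$ for all pairs near a given pair $\lambda_0$, which may have $\delta=0$.

*Choice of $\Gamma$.* At $\lambda_0$, take a compact gauge-invariant set $\Gamma_0$ of regular points, of probability at least $1-\eta$.

Above each $w\in U$ there is a regular point. The implicit function theorem gives a compact neighbourhood $\mathcal N$ of this point, made of regular points, and open balls $Q\ni w$ and $Q'$ in $\mathbb R^m$. They can be chosen so that the image under $\Psi$ of the Gaussian measure on $\mathcal N$ has density at least $c$ on $Q\times Q'$, for all pairs near $\lambda_0$.

As $U$ is connected, we can choose finitely many balls $Q$ that cover $W(\beta_1,\Gamma_0)$ and have a connected union. Add their gauge images. The resulting union $D$ is gauge invariant. It is also connected, since each image of the first union contains $W(\beta_1,\Gamma_0)$. Let $\Gamma_1$ be the union of $\Gamma_0$ and the corresponding sets $\mathcal N$, and put

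$$\Gamma=\{\omega\in\Gamma_1:\ W(\beta_1,\omega)\in D\}.$$

For pairs near $\lambda_0$ we have $\Gamma\supset\Gamma_0$. Conditionally on $\Gamma$, the density of $\Psi$ is at least $c$ on each $Q\times Q'$. The density of $W(\beta_1)$ is at most $C$, because this map is a submersion on the compact set $\Gamma_1$.

*A Poincaré inequality.* The case $\delta=0$ of (7) is trivial, so let $\delta>0$. For bounded $h,k$, define

$$\mathcal E=\mathbb E\big[(h(W(\beta_1))-k(W(\beta_2)))^2\,\big|\,\Gamma\big],\qquad e(w)=\int_{Q'}\big(h(w)-k(w+\delta u)\big)^2du .$$

The lower bound on the density gives $\int_Qe\le C\mathcal E$.

Let $s$ be the radius of $Q'$. If $|w-w'|\le\delta s$, the balls $w+\delta Q'$ and $w'+\delta Q'$ share a fixed fraction of their volume. Average the inequality

$$(h(w)-h(w'))^2\le2(h(w)-k(z))^2+2(h(w')-k(z))^2$$

over $z$ in their intersection. This gives $(h(w)-h(w'))^2\le C\,(e(w)+e(w'))$.

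For arbitrary $w,w'\in Q$, cut the segment between them into $n=\lceil\mathrm{diam}\,Q/(\delta s)\rceil\le C/\delta$ equal steps. Then

$$(h(w)-h(w'))^2\le Cn\sum_{j=0}^n e\big((1-\tfrac jn)w+\tfrac jnw'\big).$$

In each term one of the two weights is at least $1/2$. Its integral over $Q\times Q$ is therefore at most $2^m|Q|\int_Qe$. Writing $h_Q$ for the mean of $h$ over $Q$, we obtain

$$\int_Q(h-h_Q)^2\le C\delta^{-2}\mathcal E .$$

It follows that the means over two overlapping balls differ by at most $C\delta^{-1}\mathcal E^{1/2}$. Since $D$ is a connected finite union of balls, the same holds for any two of them. The upper bound on the density now gives $\mathrm{Var}\,h\le C\delta^{-2}\mathcal E$.

Take for $k$ the conditional expectation of $h(W(\beta_1))$ given $W(\beta_2)$. Then $\mathcal E=\mathrm{Var}\,h-\mathrm{Var}\,k$, so $\mathrm{Var}\,k\le(1-\delta^2/C)\,\mathrm{Var}\,h$. Bounded functions are dense in $L^2$. Conditional expectation thus has norm at most $e^{-\delta^2/2C}$ on centred functions, which is (7). ∎

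Connectedness of $U$ is essential. For two bonds in series, the sign of the effective coupling is the same at all temperatures, and (7) fails. Each of our cells contains a loop that can be frustrated.

## 4. Overlap length and rejuvenation

### 4.1 From one cell to large distances

Fix $x,y$ and a set of cells, which we call *exposed*. Call a pair of functions $F_1,F_2$ of the couplings *admissible* if, for $i=1,2$:

- $|F_i|\le1$;
- a gauge transformation multiplies $F_i$ by $g_xg_y$;
- $F_i$ depends on each unexposed cell only through $W(\beta_i)$.

The dependence on exposed cells, and on bonds in no cell, is arbitrary. An unexposed cell is *good* if its couplings lie in $\Gamma$. Let $\mathcal G$ be the set of good cells. Let $N$ be the least number of good cells whose bonds are used by a path from $x$ to $y$, with $N=\infty$ if there is no path.

**Lemma 3.** *For an admissible pair,*

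$$\big|\mathbb E[F_1F_2\mid\mathcal G]\big|\le\rho^N\sqrt{\mathbb E[F_1^2\mid\mathcal G]\;\mathbb E[F_2^2\mid\mathcal G]}.$$

*Proof.* Condition on $\mathcal G$. The cells remain independent, with gauge-invariant laws. Let $E_\alpha$ be the average over the couplings of the good cell $\alpha$. We use the standard orthogonal decomposition [19]

$$F_i=\sum_{S\subset\mathcal G}F_i^S,\qquad F_i^S=\prod_{\alpha\in S}(1-E_\alpha)\prod_{\alpha\in\mathcal G\setminus S}E_\alpha\;F_i .$$

Fix the couplings outside the good cells. Then $F_i^S$ is a function of the variables $W(\beta_i)$ of the cells in $S$, centred in each of them. The norm of a tensor product of operators is the product of their norms. So (7), followed by Cauchy–Schwarz over the remaining couplings, gives

$$|\mathbb E F_1^SF_2^S|\le\rho^{|S|}\,\|F_1^S\|\,\|F_2^S\|,$$

all averages being conditional on $\mathcal G$.

Suppose $|S|<N$. Removing the bonds of the cells in $\mathcal G\setminus S$ then separates $x$ from $y$. Take $g=-1$ on the component of $x$, and $g=1$ elsewhere. This transformation changes only removed bonds, on which $F_i^S$ does not depend. But it commutes with every $E_\alpha$, so it multiplies $F_i^S$ by $g_xg_y=-1$. Hence $F_i^S=0$.

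Summing over $|S|\ge N$, with orthogonality and Cauchy–Schwarz, proves the lemma. ∎

In models I and II, we expose every cell that has a site within distance $r/4$ of $x$ or $y$. We claim that for each $M$ there are $c,r_0$ such that every admissible pair satisfies

$$|\mathbb EF_1F_2|\le e^{-c\delta^2r}\|F_1\|\,\|F_2\|+e^{-Mr}\qquad(r\ge r_0).\tag{8}$$

Cells have diameter at most 3 and at most 6 bonds, and degrees are at most 12. Take a self-avoiding path from $x$ to $y$. Keep the $\lfloor r/3\rfloor$ steps that follow its last visit to the ball of radius $r/4+3$ around $x$. For large $r$, this piece uses no bond of an exposed cell, and there are at most $12^r$ possible pieces.

Among three consecutive bonds of the piece, at least one lies in a cell. Indeed, the only bonds outside cells are those of the disjoint white triangles of model I. So, for large $r$, the piece meets between $r/60$ and $r$ cells. If fewer than $r/120$ of them are good, more than $r/120$ are not. By independence,

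$$\mathbb P(N<r/120)\le12^r\,2^r\,\eta^{r/120}.$$

Choose $\eta$ so that this is at most $e^{-Mr}$. Averaging Lemma 3 over $\mathcal G$ gives (8), with $c=\kappa/120$.

### 4.2 Equilibrium: proof of Theorem 1

The functions $F_i=\langle\sigma_x\sigma_y\rangle_{T_i}$ are admissible. To absorb the last term of (8), we need a lower bound on their norms.

Take a bond $(uv)$ and put $\tau=\tanh\beta J_{uv}$. Let $A,B,R$ be the averages of $\sigma_x\sigma_v$, $\sigma_x\sigma_u$, $\sigma_u\sigma_v$ with this bond removed. Then

$$\langle\sigma_x\sigma_v\rangle=\frac{A+\tau B}{1+\tau R},\qquad\langle\sigma_x\sigma_u\rangle=\frac{B+\tau A}{1+\tau R}.$$

The variable $\tau$ is symmetric and independent of $A,B,R$. Therefore

$$\mathbb E\langle\sigma_x\sigma_v\rangle^2\ge\tfrac14\,\mathbb E\tau^2\;\mathbb E(A^2+B^2),\qquad \mathbb E\langle\sigma_x\sigma_u\rangle^2\le2\,\mathbb E(1-|\tau|)^{-2}\;\mathbb E(A^2+B^2).$$

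Here $\mathbb E(1-|\tau|)^{-2}\le\mathbb Ee^{4\beta|J_{uv}|}<\infty$. So each step along a shortest path from $x$ to $y$ loses at most a constant factor, and $C_{ii}(x,y)\ge e^{-M_0r}$ for some $M_0$.

Apply (8) with $M=M_0+1$. Since $\delta$ is bounded, we may decrease $c$ so that $c\delta^2\le1$ and $c\delta^2r_0\le\log2$. Then (1) follows from (8) for $r\ge r_0$, and from Cauchy–Schwarz for $r<r_0$. ∎

### 4.3 Temperature jumps: proof of Theorem 2

Under our dynamics, the terminals alone form a Markov chain. It is the heat-bath chain of the model with the inner spins summed out. Its rates at inverse temperature $\beta$ depend on a cell only through $W(\beta)$. Each update depends on at most six other terminals, all within distance 3. The chain and its initial law are gauge covariant.

The function $F$ involves both temperatures, so we modify it. During the second stage, stop the clocks of all terminals farther than $r/4$ from both $x$ and $y$. Call the resulting mean $\tilde F$. The second stage now involves no unexposed cell, so $(\tilde F,F')$ is admissible.

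Run the original and the modified second stage from the same configuration, with the same clocks and random numbers. A running terminal can first differ in the two copies only when its clock rings and one of its neighbours already differs. Trace a difference at $x$ or $y$ back to a stopped terminal. This produces a chain of $n=\lfloor r/12\rfloor$ distinct terminals whose clocks ring in order before time $t$. There are at most $2\cdot6^n$ chains, and each rings in order with probability at most $t^n/n!$. Hence, for all couplings,

$$|F-\tilde F|\le4\,(6et/n)^n\le e^{-Mr}$$

when $r\ge\max(r_0,vt)$, with $v$ and $r_0$ large enough. Apply (8) to $(\tilde F,F')$. Replacing $\tilde F$ by $F$ on both sides costs at most $2e^{-Mr}$, which gives (2). ∎

### 4.4 More on the cubic lattice: proof of Theorem 3

Dilution creates cells at random places. We must show that paths cannot avoid them. We use the differential inequality method of Aizenman and Grimmett [20], and give the local construction in full.

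*Cells.* Call the points of $20\mathbb Z^3$ *centres*. A centre $o$ carries a cell if two conditions hold:

- exactly one plaquette containing $o$ is fully open;
- its corners can be listed in cyclic order as $o,z,u,u'$, where $u$ and $u'$ have no other open bond.

The terminals are $o$ and $z$, ties being broken by a fixed rule. The definition involves only bonds within $\ell^1$-distance 3 of $o$. We place the sample as $\{-10,\dots,20n-11\}^3$, so that no cell is cut.

*An auxiliary percolation.* Write $p_0$ for the bond density of the model. On $\mathbb Z^3$, delete the four bonds of each cell with probability $s$, independently for different cells. Let $X=[-\ell,\ell]^3$, and let $Y$ be the complement of $[-2\ell,2\ell]^3$. Bonds within distance 100 of $X\cup Y$ keep the density $p_0$, and the others have a variable density $p$. Let $\theta(p,s)$ be the probability that $X$ is connected to $Y$ after the deletions. We claim that, for $p,p_0\in[0.1,0.9]$,

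$$|\partial_p\theta|\le-K\,\partial_s\theta,\tag{9}$$

with an absolute constant $K\ge10$.

The balls $B_o=\{x:|x-o|_1\le30\}$ cover $\mathbb Z^3$. Distances between centres are multiples of 20. So the bonds that determine a given cell either all touch $B_o$, or none of them does.

Call $o$ *critical* if, when all bonds touching $B_o$ are closed, $X$ and $Y$ are not connected but each is connected to the sphere of radius 31 around $o$. This event does not depend on the bonds touching $B_o$, nor on the deletions inside $B_o$. We consider only centres whose ball touches a bond of variable density. Such balls are far from $X\cup Y$. If changing one such bond changes the connection event, then $o$ is critical. Therefore

$$|\partial_p\theta|\le C\sum_o\mathbb P(o\text{ is critical}).$$

Suppose $o$ is critical. On the sphere of radius 31, pick a site connected to $X$ and a site connected to $Y$. They are distinct. For $j\ge1$, two distinct sites on the sphere of radius $j+1$ can be given distinct neighbours on the sphere of radius $j$. Indeed, either one of them has two inward neighbours, or they lie on different half-axes. We thus obtain two disjoint paths descending to distinct neighbours $z,z'$ of $o$. Join them through $o$.

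Add a bypass $z,\ z+e,\ o+e,\ o$, where $e$ is a unit vector orthogonal to $z-o$. There are four choices of $e$. At most one has $o+e=z'$, and at most two put $z+e$ on the paths. So some choice avoids the paths.

Among the bonds touching $B_o$, open exactly those of the joined path and of this bypass. This has conditional probability at least $c$. The centre $o$ then carries a cell, and no other centre in $B_o$ does. Moreover, $X$ is connected to $Y$ exactly when this cell is not deleted. Russo's formula gives $-\partial_s\theta\ge c\sum_o\mathbb P(o\text{ is critical})$, which proves (9).

Put $p_1=p_c+1/(2K)$, and let $p_c\le p_0<p_1$. Since $1/5\le p_c\le1/2$, we can integrate (9) along a straight line to obtain

$$\theta(p_0,\tfrac12)\le\theta\big(p_0-\tfrac1{2K},\,0\big).$$

The density on the right is below $p_c$. There, the probability that the cluster of a site reaches distance $n$ decays exponentially in $n$ [21]. Hence $\theta(p_0,\frac12)\to0$ as $\ell\to\infty$.

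*Counting good cells.* Use Lemma 2 with $\eta=1/2$, and expose only the cells containing $x$ or $y$. Take $\ell$ a large multiple of 10, and cover the lattice by the translates of $X$ by $2\ell\mathbb Z^3$. Call such a box *blocked* if every open path from it to the outside of the doubled box uses a cell with couplings in $\Gamma$. A box fails to be blocked with probability at most $\theta_0=\theta(p_0,\frac12)$. This event depends only on the tripled box.

Let $r=|x-y|_1$ be large. A path from $x$ to $y$ visits a self-avoiding chain of $n=\lfloor r/(12\ell)\rfloor$ touching boxes, starting with a fixed box containing $x$. There are at most $26^n$ such chains. From each chain select $\lceil c_0n\rceil$ boxes whose tripled boxes are disjoint and contain neither $x$ nor $y$. Here $c_0$ is an absolute constant.

The selected boxes are blocked independently. The probability that, in some chain, more than half of them are not blocked is at most $52^n\theta_0^{c_0n/2}$. We fix $\ell$ so that this is at most $e^{-n}$. Each blocked selected box forces the path through a different good cell. Thus $\mathbb P(N<cr)\le e^{-cr}$.

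Lemma 3, applied conditionally on the set of open bonds, now gives

$$|C_{12}(x,y)|\le e^{-c\kappa\delta^2r}+e^{-cr}.$$

This proves (3) for large $r$. Bounded $r$ is absorbed in the prefactor. ∎

## 5. Conclusion – What remains open

We have proved that the overlap length conjectured in [2,3] exists in three families of three-dimensional short-range spin-glasses. It is at most $C/\Delta T^2$, and the two-point decorrelation beyond it is at least exponential. In models I and II, the same bound limits the order that an aged system carries across a temperature jump, in either direction. In these models the fixed landscape scenario of [3] can hold only below a finite length. The proofs do not depend on whether the low temperature phase follows the droplet picture or breaks replica symmetry.

Several questions remain.

(a) The method needs a finite cell whose couplings cannot be recovered from its effective interaction. We know of no such cell in the undiluted simple cubic lattice, and our constant in model II degenerates as $\varepsilon\to0$. That case is still open.

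(b) The constants come from a compactness argument. We therefore cannot say whether $\ell^*$ is within experimental reach. It may be large [22], which would leave room for the mechanism of [3] in the laboratory.

(c) The length $vt$ in Theorem 2 is a crude bound on the propagation of influence. One expects it to be replaced by the slowly growing coherence length. It would also be useful to treat single-spin-flip dynamics.

(d) We have proved neither the existence of a spin-glass phase in these models nor the memory effect. Deriving the separation of time scales on which memory rests [3] is the natural next step.
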